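\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hev}{H^1_{\mathrm{even}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vect}{span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Focusing--defocusing NLS solitons]{Stable and unstable NLS solitons in focusing--defocusing media with a delta-function potential}
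\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear Schr\"odinger equation; competing nonlinearities; delta potential; bifurcation; stability; ground states}

\begin{abstract}
We consider the one-dimensional nonlinear Schr\"odinger equation with a delta potential of either sign and any strength, a focusing term of any exponent $p>1$, and finitely many defocusing terms of higher exponents. We decide the orbital stability of every bound state. For an attractive potential, all bound states are stable if $p\le5$. If $p>5$, this remains true precisely when the strength is at least a critical value; below that value, the unstable states form a single compact arc. For a repulsive potential, all bound states are unstable. Under even perturbations they are all stable if $p\le3$, and stability changes exactly once if $p>3$. We also identify the ground states of prescribed mass in the attractive case. These results extend the known ones from the cubic-quintic equation to all exponents.
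\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\psi_z=-\psi_{xx}-\ep\delta(x)\psi-a|\psi|^{p-1}\psi+\sum_{j=1}^N b_j|\psi|^{q_j-1}\psi,\quad (x,z)\in\real^2,
\end{equation}
where
\[
\ep\neq0,\qquad N\ge1,\qquad a,b_1,\dots,b_N>0,\qquad 1<p<q_1<\dots<q_N.
\]
Its \emph{bound states} are the solutions $\psi(x,z)=\e^{ikz}u(x)$ with $k\in\real$ and $0\ne u\in H^1(\real)$. The profile then solves
\begin{equation}\label{solequ}
u''-ku+\ep\delta(x)u+a|u|^{p-1}u-\sum_{j=1}^N b_j|u|^{q_j-1}u=0,\quad x\in\real.
\end{equation}
Both equations are understood in $H^{-1}(\real)$, with $\delta$ the Dirac mass at the origin. The potential is attractive if $\ep>0$ and repulsive if $\ep<0$. In optics, \eqref{nls} describes a beam near a narrow defect, in a medium whose self-focusing saturates at high intensity. The number $k$ is the propagation constant, and the \emph{mass} $\|u\|_{L^2}^2$ is the power of the beam.

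Two limiting cases are well understood. For a double-power nonlinearity without potential, the stability of the bound states with $k>0$ was determined by Ohta \cite{ohta95}, Maeda \cite{maeda08} and Kfoury, Le Coz and Tsai \cite{klt} (see also \cite{hayashi}), starting from a quadrature formula of Iliev and Kirchev \cite{ik}. In that problem stability changes at most once along the branch. For a delta potential and a single focusing power, the classification is due to Fukuizumi, Ohta and Ozawa \cite{foo}, Fukuizumi and Jeanjean \cite{fj} and Le Coz et al.\ \cite{lc}, with degenerate cases treated in \cite{ohta11,tx}. Purely defocusing nonlinearities are studied in \cite{ko,ahp}.

When a delta potential is combined with competing terms, the results we know of concern the cubic-quintic equation, whose solutions are explicit. For the nonlinearity $2u^3-u^5$ and $0<\ep<\sqrt3$, Genoud, Malomed and Weish\"aupl \cite{gmw} showed that the bound states form a curve with a fold, and that all of them are stable. One step of their spectral analysis relies on the numerical evaluation of an integral. They suggested that these states should have a variational characterization. They also conjectured that a repulsive potential makes the bound states unstable, but leaves them stable under even perturbations. Angulo Pava and Hern\'andez Melo \cite{ah} established this conjecture for the cubic-quintic equation.

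We give the complete stability picture for \eqref{nls}, with no restriction on the exponents, the coefficients or $\ep$. It is stated in Theorem~\ref{stable.thm} and can be summarized as follows.
\begin{itemize}
\item If $\ep>0$ and $p\le5$, every bound state is stable.
\item If $\ep>0$ and $p>5$, there is a threshold $\ep_*>0$. For $\ep\ge\ep_*$ every bound state is stable. For $\ep<\ep_*$ stability changes exactly twice along the solution curve, and both transition states are unstable.
\item If $\ep<0$, every bound state is unstable. In the class of even functions, all are stable if $p\le3$, while for $p>3$ they are stable exactly when $k$ exceeds a threshold $k_0$.
\end{itemize}
The first item contains the stability theorem of \cite{gmw} and removes its restriction $\ep<\sqrt3$. The third shows that the behavior conjectured there holds along the whole curve if and only if $p\le3$. For $\ep>0$ we also prove that the energy has a unique minimizer of each prescribed mass, up to a phase, with one exception: if $p>5$ and $\ep<\ep_*$, there is exactly one mass with two minimizers (Theorem~\ref{ground.thm}).

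The main difficulty is to count the critical points of the mass along the solution curve, since explicit solutions are not available in general. After describing the solutions by quadrature in Section~\ref{sol.sec}, we show in Section~\ref{bif.sec} that, up to the fold, the mass is a series with \emph{positive} coefficients whose terms are the masses of single-power problems. Each term satisfies a first-order differential equation in $k$ and has a convexity property with respect to the exponent. Jensen's inequality then limits the number of critical points of the sum. In Section~\ref{spec.sec}, the spectral information is obtained from a single identity, which replaces the perturbation arguments and the numerical step of \cite{gmw}. Section~\ref{stab.sec} deduces the stability theorem, by the methods of Grillakis, Shatah and Strauss \cite{gss} and of Ohta \cite{ohta11}. Ground states are discussed in Section~\ref{ground.sec}.

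Note that we only treat the sign pattern in \eqref{nls}, where the lowest power is the only focusing one. Other sign patterns, and the question of asymptotic stability, are not addressed.

\section{Solutions by quadrature}\label{sol.sec}

Put $\gamma=\ep/2$, $\alpha=(p-1)/2$ and $\beta_j=(q_j-1)/2$. The nonlinearity in \eqref{solequ} is $g(|u|^2)u$, with $g(s)=as^\alpha-\sum_j b_js^{\beta_j}$. We shall mostly work with
\[
G(s)=\frac1s\int_0^s g(r)\diff r=As^\alpha-\sum_{j=1}^N B_js^{\beta_j},\qquad A=\frac a{\alpha+1},\quad B_j=\frac{b_j}{\beta_j+1}.
\]
The function $s^{1-\alpha}G'(s)$ decreases strictly from $\alpha A$ to $-\infty$. Hence $G$ increases up to a unique critical point $\overline s$, and then decreases to $-\infty$. We set $k_\infty=G(\overline s)>0$ and denote by $\sigma:(0,k_\infty)\to(0,\overline s)$ the inverse of $G|_{(0,\overline s)}$. In the model of \cite{gmw}, $G(s)=s-s^2/3$ and $k_\infty=3/4$.

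\begin{proposition}\label{basic.prop}
There are no bound states if $\ep\le-2\sqrt{k_\infty}$. Otherwise, define $s_\infty$ by $G(s_\infty)=k_\infty-\gamma^2$, with $s_\infty>\overline s$ if $\ep>0$ and $s_\infty<\overline s$ if $\ep<0$. Up to a constant phase, the nontrivial $H^1$ solutions of \eqref{solequ} form a family $u_s$, $s\in(0,s_\infty)$, of positive, even, exponentially decaying functions, determined by
\begin{equation}\label{init}
u_s(0)^2=s,\qquad u_s'(0^+)=-\gamma u_s(0),\qquad k=\gamma^2+G(s).
\end{equation}
All of them have $k>0$. If $\ep>0$, then $u_s'<0$ on $(0,\infty)$. If $\ep<0$, then $u_s'$ has exactly one zero $\xi$ in $(0,\infty)$.
\end{proposition}

\begin{proof}
A solution $u$ belongs to $H^2(\real\setminus\{0\})$, so $u,u'\to0$ at infinity, and $u'(0^+)-u'(0^-)=-\ep u(0)$. The first integrals of the equation give $\im(\bar uu')=0$ and
\begin{equation}\label{1stint}
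|u'|^2=|u|^2\big(k-G(|u|^2)\big),\quad x\ne0.
\end{equation}
If $u$ vanished somewhere, \eqref{1stint} and uniqueness for the Cauchy problem would give $u\equiv0$. Thus $u$ has constant phase, and we may assume $u>0$. By \eqref{1stint}, $k\ge G(u^2)>0$ for large $x$. The numbers $u'(0^\pm)$ are distinct and have the same modulus, so $u'(0^\pm)=\mp\gamma u(0)$. This gives \eqref{init}, and $u$ is even by uniqueness.

It remains to find those $s$ for which $k>0$ and the orbit of $(\sqrt s,-\gamma\sqrt s)$ in the phase plane tends to the saddle point $(0,0)$. By \eqref{1stint}, the part of the stable manifold lying in $\{u>0\}$ is
\begin{itemize}
\item a homoclinic loop, on which $0<u^2\le\sigma(k)$, if $0<k<k_\infty$;
\item the arc $u'=-u\sqrt{k-G(u^2)}$, $0<u^2<\overline s$, if $k=k_\infty$;
\item the arc $u'=-u\sqrt{k-G(u^2)}$, $0<u<\infty$, if $k>k_\infty$.
\end{itemize}
For $\gamma>0$, the condition on $s$ is therefore that $s\le\overline s$ or $k>k_\infty$. For $\gamma<0$, it is that $s<\overline s$ and $k<k_\infty$. All the assertions follow.
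\end{proof}

From now on we assume $\ep>-2\sqrt{k_\infty}$. The solutions with $s<\overline s$ form the \emph{lower curve}. We denote them by $u_{-,k}$, where $k$ ranges over
\[
I=(\gamma^2,\gamma^2+k_\infty)\quad\text{if }\ep>0,\qquad I=(\gamma^2,k_\infty)\quad\text{if }\ep<0.
\]
For $\ep<0$ there are no others. For $\ep>0$ there is a \emph{fold} at $s=\overline s$, followed by the \emph{upper curve} $s>\overline s$, along which $k$ decreases from $\gamma^2+k_\infty$ to $k_\infty$.

We write $\cM(s)=\|u_s\|_{L^2}^2$ and $M(k)=\|u_{-,k}\|_{L^2}^2$. If $\ep>0$, the substitution $r=u_s(x)^2$ yields
\begin{equation}\label{masss}
\cM(s)=\int_0^s\frac{\dif r}{\sqrt{k-G(r)}},\qquad k=\gamma^2+G(s).
\end{equation}
On the lower curve, for either sign of $\ep$, we have $u^2<\overline s$ everywhere. The function $t=-u'/u$ satisfies $t^2=k-G(u^2)$ and $t'=u^2G'(u^2)>0$, and it increases from $\gamma$ to $\sqrt k$ on $(0,\infty)$. Hence
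\begin{equation}\label{massk}
M(k)=2\int_\gamma^{\sqrt k}\sigma'(k-t^2)\diff t.
\end{equation}

\section{The bifurcation analysis}\label{bif.sec}

The aim of this section is to determine the exact shape of the diagram of the mass against $k$.

\begin{theorem}\label{curve.thm}
\begin{itemize}
\item[(i)] Let $\ep>0$. Then $\cM(s)\to0$ as $s\searrow0$, $\cM(s)\to\infty$ as $s\nearrow s_\infty$, and $\cM'>0$ on $[\overline s,s_\infty)$. If $p\le5$, then $M'>0$ on $I$.
\item[(ii)] Let $p>5$. There is a number $\ep_*\in\big(0,\sqrt{(p-1)k_\infty}\,\big]$, depending only on the nonlinearity, with the following properties. If $\ep\ge\ep_*$, then $M$ is strictly increasing on $I$. If $0<\ep<\ep_*$, then $M'$ has exactly two zeros $k_1<k_2$ in $I$. Both are simple, and $M'<0$ precisely on $(k_1,k_2)$.
\item[(iii)] Let $\ep<0$. If $p\le3$, then $M'>0$ on $I$. If $p>3$, then $M'$ has exactly one zero $k_0$ in $I$, and $M''(k_0)>0$.
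\end{itemize}
\end{theorem}

The starting point is a positivity property of the kind familiar from Lagrange inversion.

\begin{lemma}\label{series.lem}
There are coefficients $c_n>0$ and exponents $1/\alpha=\mu_0<\mu_1<\dots\to\infty$ such that
\begin{equation}\label{series}
\sigma'(y)=\sum_{n\ge0}c_ny^{\mu_n-1},\quad 0<y<k_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=(y/A)^{1/\alpha}\e^\ell$ and $\zeta_j=(B_j/A)(y/A)^{(\beta_j-\alpha)/\alpha}$. The equation $G(s)=y$ becomes
\[
\ell=\Lambda(\ell):=-\frac1\alpha\log\Big(1-\sum_j\zeta_j\e^{(\beta_j-\alpha)\ell}\Big),
\]
and $\sigma(y)$ corresponds to the smallest fixed point $\ell_*$. Since $\Lambda$ is positive and increasing, the iterates $\ell_0=0$, $\ell_{i+1}=\Lambda(\ell_i)$ increase to $\ell_*$. The Taylor coefficients of $\e^x$ and $-\log(1-x)$ are nonnegative. By induction, each $\ell_i$ is a power series in $\zeta_1,\dots,\zeta_N$ whose coefficients are nonnegative, independent of $y$, and nondecreasing in $i$. By monotone convergence, $\ell_*$ and then $\e^{\ell_*}$ are sums of power series with nonnegative coefficients, for every $y\in(0,k_\infty)$. Collecting equal powers of $y$ and differentiating gives \eqref{series}. The series is infinite because $\sigma'(y)\to\infty$ as $y\nearrow k_\infty$.
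\end{proof}

In the rest of this section we put $y=k-\gamma^2$ and $\tau=y/\gamma^2$. By \eqref{massk} and \eqref{series},
\begin{equation}\label{mixture}
M=\sum_{n\ge0}c_nm_{\mu_n},\qquad m_\mu(k):=2\int_\gamma^{\sqrt k}(k-t^2)^{\mu-1}\diff t.
\end{equation}
Up to a constant factor, $m_\mu$ is the mass for the single focusing power of exponent $1+2/\mu$. Rescaling $t$ by $\sqrt k$ in the integral and differentiating, we find
\begin{align}
km_\mu'&=\big(\mu-\tfrac12\big)m_\mu+\gamma y^{\mu-1},\label{ode1}\\
km_\mu''&=\big(\mu-\tfrac32\big)m_\mu'+\gamma(\mu-1)y^{\mu-2}.\label{ode2}
\end{align}
Thus each differentiation only produces factors which are polynomial in $\mu$. Since \eqref{series} converges on the open interval $(0,k_\infty)$, the series \eqref{mixture} can be differentiated term by term on $I$.

For $\mu,\tau>0$, define
\[
F(\mu,\tau)=1-\int_0^1r^{\mu-1}\omega(r)\diff r,\qquad \omega(r)=\frac\tau2\big(1+\tau(1-r)\big)^{-3/2}.
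\]

\begin{lemma}\label{F.lem}
If $\gamma>0$, then $m_\mu'=\gamma^{-1}y^{\mu-1}F(\mu,\tau)$. Moreover:
\begin{itemize}
\item[(i)] $F$ is strictly increasing in $\mu$, and $F\to-\infty$ as $\mu\searrow0$;
\item[(ii)] $F(\frac12,\tau)=1/(1+\tau)$ and $F(\mu,\tau)\ge1-\tau/(2\mu)$;
\item[(iii)] $\mu F(\mu,\tau)$ is convex in $\mu$;
\item[(iv)] if $\mu<\frac12$, then $F(\mu,\tau)<0$ for large $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma>0$ we have $m_\mu=\int_0^yr^{\mu-1}(k-r)^{-1/2}\diff r$. Differentiating and then rescaling $r$ by $y$ gives the formula for $m_\mu'$. Property (i) is clear. Property (ii) follows from \eqref{ode1} with $\mu=\frac12$, and from $\omega\le\tau/2$. An integration by parts gives
\[
\mu F=\mu-\omega(1)+\int_0^1r^\mu\omega'(r)\diff r,
\]
and $\omega'>0$, whence (iii). For (iv), take $y=1$ and let $\gamma\searrow0$ in \eqref{ode1}. The right-hand side has a negative limit.
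\end{proof}

The next lemma is the key to the attractive case.

\begin{lemma}\label{key.lem}
Let $\ep>0$ and $\Psi(k)=k^{3/2}M'(k)$. If $\Psi'(k)=0$ at some $k\in I$, then $\Psi''(k)>0$.
\end{lemma}

\begin{proof}
By \eqref{ode2} and Lemma~\ref{F.lem}, $\Psi'=k^{1/2}\sum_nc_nf_{\mu_n}$, where
\[
f_\mu:=km_\mu''+\tfrac32m_\mu'=\mu m_\mu'+\gamma(\mu-1)y^{\mu-2}=\gamma y^{\mu-2}h(\mu)
\]
and $h(\mu):=\tau\mu F(\mu,\tau)+\mu-1$. Using \eqref{ode2} again,
\begin{align*}
kf_\mu'&=\big(\mu-\tfrac32\big)f_\mu+\gamma(\mu-1)y^{\mu-2}\Big[\frac32+(\mu-2)\frac ky\Big]\\
&=\gamma y^{\mu-2}\Big[\big(\mu-\tfrac32\big)h(\mu)+\frac ky(\mu-1)(\mu-\widehat\mu)\Big],
\qquad \widehat\mu:=\frac{\tau+4}{2(\tau+1)}>\frac12.
\end{align*}
Fix $k$ with $\Psi'(k)=0$. Let $\langle\cdot\rangle$ denote the average over the exponents $\mu_n$, with probabilities proportional to $c_ny^{\mu_n}$. Then $\langle h\rangle=0$, and $\Psi''(k)$ has the sign of
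\begin{equation}\label{twoterms}
\big\langle(\mu-\tfrac32)h(\mu)\big\rangle+\frac ky\big\langle(\mu-1)(\mu-\widehat\mu)\big\rangle.
\end{equation}

By Lemma~\ref{F.lem}, $h$ is convex. For $\mu\le\frac12$ we have $F\le1/(1+\tau)$, so $h(\mu)<2\mu-1\le0$. For $\mu\ge\frac12$, the function $h$ is strictly increasing and $h(\mu)\ge\mu\frac{2\tau+1}{\tau+1}-1$. In particular,
\[
h(1)>0\quad\text{and}\quad h(\widehat\mu)\ge\frac{5\tau+2}{2(\tau+1)^2}>0.
\]
Thus $h$ changes sign exactly once, from negative to positive, at a point $\mu^\sharp<\min\{1,\widehat\mu\}$. Since $\langle h\rangle=0$, the first term of \eqref{twoterms} equals $\langle(\mu-\mu^\sharp)h(\mu)\rangle\ge0$. Next, Jensen's inequality gives $h(\langle\mu\rangle)\le0$, that is, $\langle\mu\rangle\le\mu^\sharp$. Applying Jensen's inequality once more,
\[
\big\langle(\mu-1)(\mu-\widehat\mu)\big\rangle\ge\big(\langle\mu\rangle-1\big)\big(\langle\mu\rangle-\widehat\mu\big)>0.
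\]
Hence \eqref{twoterms} is positive.
\end{proof}

In the repulsive case we split \eqref{massk} as $M=M_0+M_1$, where
\begin{equation}\label{split}
M_0(k)=2\int_0^{\sqrt k}\sigma'(k-t^2)\diff t=\sum_{n\ge0}e_nk^{\mu_n-1/2},\qquad M_1(k)=2\int_0^{|\gamma|}\sigma'(k-t^2)\diff t,
\end{equation}
with constants $e_n>0$.

\begin{lemma}\label{rep.lem}
Let $\ep<0$. If $M'(k)=0$ at some $k\in I$, then $M''(k)>0$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma''(y)\le0$. The functions $m_\mu$ associated with $\gamma$ and with $|\gamma|$ differ by $4\int_0^{|\gamma|}(k-t^2)^{\mu-1}\diff t$. Applying \eqref{ode1} to both of them and using Lemma~\ref{F.lem}, we obtain
\[
\frac{km_\mu'}{|\gamma|y^{\mu-1}}=(1+\tau)F(\mu,\tau)-2+\frac{4\mu-2}{|\gamma|}\int_0^{|\gamma|}\Big(\frac{k-t^2}y\Big)^{\mu-1}\diff t.
\]
The right-hand side is negative for $\mu\le\frac12$. For $\mu\ge\frac12$ it increases strictly to $+\infty$, because $k-t^2\ge y$ in the integral. So there is $\mu^*$ such that $(\mu-\mu^*)m_\mu'(k)>0$ for all $\mu\ne\mu^*$. Summing \eqref{ode2} and using $M'(k)=0$,
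\[
kM''(k)=\sum_nc_n(\mu_n-\mu^*)m_{\mu_n}'(k)+\gamma\sigma''(y)>0.
\]

Suppose now that $\sigma''(y)>0$. Since $(r\sigma''(r))'=\sum_nc_n(\mu_n-1)^2r^{\mu_n-2}>0$, we have $\sigma''>0$ on $[y,k]$. Hence $M_1'(k)>0$ and $M_0'(k)<0$. By \eqref{split}, this forces $\mu_0<\frac12$, that is, $\alpha>2$. Furthermore,
\[
kM_0''(k)=-M_0'(k)+\sum_ne_n\big(\mu_n-\tfrac12\big)^2k^{\mu_n-3/2}>0.
\]
It remains to consider $M_1''$. Let $r\in[y,k]$ and $s=\sigma(r)$. Then
\[
\sigma''(r)=-\frac{G''(s)}{G'(s)^3},\qquad \sigma'''(r)=\frac{3G''(s)^2-G'(s)G'''(s)}{G'(s)^5},
\]
so $G''(s)<0$. As $s^{2-\alpha}G''(s)$ is decreasing, $sG'''(s)\le(\alpha-2)G''(s)<0$. Therefore $\sigma'''>0$ on $[y,k]$, and $M_1''(k)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve.thm}]
(i) For $s\le\overline s$, \eqref{masss} gives $\cM(s)\le s/\gamma$. As $s\nearrow s_\infty$ we have $k\searrow k_\infty$. Since $k_\infty-G(r)=O((r-\overline s)^2)$, Fatou's lemma gives $\cM(s)\to\infty$. Next,
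\begin{equation}\label{dmass}
\cM'(s)=\frac1\gamma-\frac{G'(s)}2\int_0^s\big(k-G(r)\big)^{-3/2}\diff r,
\end{equation}
which is positive for $s\ge\overline s$. If $p\le5$, then $\mu_n\ge\frac12$ for all $n$, and $M'>0$ by \eqref{mixture} and Lemma~\ref{F.lem}.

(ii) By \eqref{dmass}, $\cM'(s)\to1/\gamma$ as $s\searrow0$ and as $s\nearrow\overline s$, while $G'(s)\to0^+$ in both limits. As $M'=\cM'/G'$, the function $\Psi$ tends to $+\infty$ at both ends of $I$. By Lemma~\ref{key.lem}, $\Psi$ has exactly one critical point, which is its minimum. If $\min\Psi\ge0$, then $M$ is strictly increasing. If $\min\Psi<0$, then $M'$ has exactly two zeros, both simple, and is negative between them. We must therefore show that the set
\[
\mathcal U=\{\gamma>0:\ \min\Psi<0\}
\]
is an interval $(0,\gamma_*)$ with $0<4\gamma_*^2\le(p-1)k_\infty$.

The sign of $M'$ is that of
\[
D(y,\tau)=\sum_nc_ny^{\mu_n}F(\mu_n,\tau),\qquad 0<y<k_\infty,\quad \tau=y/\gamma^2.
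\]
By continuity, $\mathcal U$ is open. Since $\mu_0<\frac12$, we can fix $\tau$ with $F(\mu_0,\tau)<0$. Then $D(y,\tau)<0$ for small $y$, so $\mathcal U$ is nonempty. If $4\gamma^2\ge(p-1)k_\infty$, then $\tau<2\mu_0$ throughout $I$, so that $D>0$ by Lemma~\ref{F.lem}~(ii) and $\gamma\notin\mathcal U$.

Finally, let $D(y,\tau)<0$ and $0<\lambda<1$. If $\mu^*$ is the zero of $F(\cdot,\tau)$, then $(\lambda^{\mu_n}-\lambda^{\mu^*})F(\mu_n,\tau)\le0$ for all $n$. Hence
\[
D(\lambda y,\tau)\le\lambda^{\mu^*}D(y,\tau)<0.
\]
Thus $\gamma\in\mathcal U$ implies $\sqrt\lambda\,\gamma\in\mathcal U$. This proves (ii), with $\ep_*=2\sup\mathcal U$.

(iii) If $p\le3$, then $\mu_n\ge1$ for all $n$, and \eqref{split} gives $M_0'>0$ and $M_1'>0$. Let $p>3$, so that $\mu_0<1$. As $r\searrow0$, $\sigma''(r)\sim c_0(\mu_0-1)r^{\mu_0-2}$ is negative and not integrable. By Fatou's lemma, $M_1'(k)\to-\infty$ as $k\searrow\gamma^2$, while $M_0'$ stays bounded. On the other hand,
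\[
M(k)\ge M_0(k)=\int_0^{\sigma(k)}\big(k-G(r)\big)^{-1/2}\diff r\to\infty\quad\text{as }k\nearrow k_\infty.
\]
So $M'$ vanishes somewhere in $I$, and Lemma~\ref{rep.lem} completes the proof.
\end{proof}

\section{Spectral properties}\label{spec.sec}

The linearization at a solution $u=u_s$ involves the self-adjoint operators
\[
L^-=-\frac{\dif^2}{\dif x^2}+k-\ep\delta(x)-g(u^2),\qquad L^+=L^--2u^2g'(u^2),
\]
defined by their quadratic forms on $H^1(\real,\real)$. Each form is the sum of $\|v'\|_{L^2}^2+k\|v\|_{L^2}^2$ and a weakly continuous term. Consequently, the essential spectrum is $[k,\infty)$. Moreover, if one of the forms is positive on the nonzero elements of a closed subspace of $H^1$, then it is $H^1$-coercive there. Since $u>0$ and $L^-u=0$, we have $L^-\ge0$ and $\ker L^-=\vect\{u\}$.

\begin{proposition}\label{morse.prop}
The operator $L^+$ is invertible if $s\ne\overline s$, and its kernel is spanned by $|u'|$ if $s=\overline s$. Furthermore:
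\begin{itemize}
\item[(i)] If $\ep>0$, then $L^+\ge0$ for $s\ge\overline s$. For $s<\overline s$ it has exactly one negative eigenvalue, which is simple and has an even eigenfunction. In all cases $\langle L^+v,v\rangle>0$ for every $v\ne0$ with $v(0)=0$.
\item[(ii)] If $\ep<0$, then $L^+$ has exactly one negative eigenvalue on even functions and exactly one on odd functions, counted with multiplicity.
\end{itemize}
\end{proposition}

\begin{proof}
The even function $\eta(x)=u'(|x|)$ belongs to $H^1(\real)\cap H^2(\real\setminus\{0\})$ and solves $L^+\eta=0$ for $x\ne0$. We have $\eta(0)=-\gamma u(0)\ne0$. Since $g=G+sG'$, we also have $\eta'(0^+)=(\gamma^2-sG'(s))u(0)$. Thus
\begin{equation}\label{logder}
\frac{\eta'(0^+)}{\eta(0)}=-\gamma+\frac{sG'(s)}\gamma.
\end{equation}
An element of $\ker L^+$ has zero Wronskian with $\eta$ on each half-line and is continuous at the origin, so it is a multiple of $\eta$. By \eqref{logder}, $\eta$ satisfies the jump condition at the origin if and only if $G'(s)=0$. This proves the assertions about the kernel.

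The quotient $\eta'/\eta$ is bounded outside any neighborhood of the zeros of $\eta$. For $v\in H^1$ vanishing near these zeros, integration by parts on each half-line and \eqref{logder} give the following form of Jacobi's identity:
\begin{equation}\label{jacobi}
\langle L^+v,v\rangle=\int_\real\Big(v'-\frac{\eta'}\eta v\Big)^2\diff x-\frac{2sG'(s)}\gamma\,v(0)^2.
\end{equation}

If $\ep>0$, then $\eta$ has no zeros and \eqref{jacobi} holds for all $v\in H^1$. The integral vanishes only for multiples of $\eta$, and (i) follows.

If $\ep<0$, the last term of \eqref{jacobi} contributes a nonnegative amount. By density, $\langle L^+v,v\rangle\ge0$ whenever $v(\pm\xi)=0$. This is a single linear condition on even functions, and likewise on odd functions. So there is at most one negative eigenvalue in each class. The form vanishes at the even function $\eta\mathbf 1_{\{|x|>\xi\}}$ and at the odd function $\sgn(x)\eta\mathbf 1_{\{|x|>\xi\}}$. As $L^+$ is invertible, it cannot be nonnegative on either class.
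\end{proof}

By Propositions~\ref{basic.prop} and \ref{morse.prop} and the implicit function theorem, the map $k\mapsto u_{-,k}\in H^1$ is of class $C^1$ on $I$, and of class $C^2$ if $p>3$. Denoting derivatives in $k$ by dots, we have
\begin{equation}\label{udot}
L^+\dot u=-u,\qquad \langle L^+\dot u,\dot u\rangle=-\tfrac12M'(k).
\end{equation}

\section{Stability}\label{stab.sec}

We regard $H^1=H^1(\real,\complex)$ as a real Hilbert space, and denote by $\Hev$ its subspace of even functions. Orthogonality always refers to $(v,w)=\re\int_\real v\bar w\diff x$. Equation \eqref{nls} reads $i\psi_z=E'(\psi)$, where
\[
E(v)=\frac12\|v'\|_{L^2}^2-\frac\ep2|v(0)|^2-\frac12\int_\real|v|^2G(|v|^2)\diff x.
\]
The energy $E$ is of class $C^2$ on $H^1$, and of class $C^3$ if $p>3$. The nonlinearity is Lipschitz for the $L^2$ norm on bounded subsets of $H^1$. By \cite[Theorem~3.7.1]{cazenave} (see also \cite{foo}), each initial datum in $H^1$ gives rise to a unique local solution, which is continuous with values in $H^1$ and $C^1$ with values in $H^{-1}$. It conserves $E$ and $Q(v)=\frac12\|v\|_{L^2}^2$, and it is even if the datum is. Solutions are global because
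\begin{equation}\label{apriori}
2E(v)\ge\|v'\|_{L^2}^2-|\ep|\,\|v\|_{L^2}\|v'\|_{L^2}-k_\infty\|v\|_{L^2}^2.
\end{equation}

\begin{definition}
Let $X=H^1$ or $X=\Hev$. The bound state $\e^{ikz}u$ is \emph{orbitally stable in $X$} if for each $\varepsilon>0$ there is $\rho>0$ such that every solution with $\psi(0)\in X$ and $\|\psi(0)-u\|_{H^1}<\rho$ satisfies
\[
\inf_{\theta\in\real}\|\psi(z)-\e^{i\theta}u\|_{H^1}<\varepsilon\quad\text{for all }z\ge0.
\]
Otherwise it is \emph{unstable in $X$}.
\end{definition}

Let $S_k=E+kQ$. Then $S_k'(u)=0$, and the Hessian $H=S_k''(u)$ is given by
\[
\langle Hw,w\rangle=\langle L^+\re w,\re w\rangle+\langle L^-\im w,\im w\rangle.
\]
A bound state is stable in $X$ if $H$ is coercive on $\{w\in X: w\perp u,\ w\perp iu\}$; see \cite[Section~3]{gss} or \cite{stuart}. By Section~\ref{spec.sec}, this is the case as soon as
\begin{equation}\label{coerc}
\langle L^+v,v\rangle>0\quad\text{for all real }v\in X\setminus\{0\}\text{ with }v\perp u.
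\end{equation}

We need two further criteria, which cover the points where $M'=0$. Such degenerate points have been studied in general settings by Comech and Pelinovsky \cite{cp}, Ohta \cite{ohta11} and Maeda \cite{maeda12}. The first lemma is an instance of the convexity criterion of \cite{gss,maeda12}, and the second is a version of the instability theorems of \cite{ohta11}. We include short proofs adapted to \eqref{nls}.

\begin{lemma}\label{stab.lem}
Let $\ep>0$. If $M$ is strictly increasing near $k\in I$, then $u=u_{-,k}$ is stable in $H^1$.
\end{lemma}

\begin{proof}
Put $d(\kappa)=S_\kappa(u_{-,\kappa})$. Then $d'=M/2$, so $d$ is strictly convex near $k$. By Proposition~\ref{morse.prop}~(i) and the properties of $L^-$, the Hessian $H$ is coercive on $Y=\{w\in H^1:w(0)=0\}$. Hence there is $c>0$ such that
\[
S_\kappa(u_{-,\kappa}+w)\ge d(\kappa)+c\|w\|_{H^1}^2
\]
for all $\kappa$ near $k$ and all small $w\in Y$.

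For $v$ close to the orbit of $u$, set $\theta=\arg v(0)$, $\kappa=\gamma^2+G(|v(0)|^2)$ and $w=\e^{-i\theta}v-u_{-,\kappa}$. Then $w\in Y$, and both $\kappa-k$ and $w$ are small. Therefore
\[
E(v)-E(u)+\kappa\big(Q(v)-Q(u)\big)\ge d(\kappa)-d(k)-(\kappa-k)d'(k)+c\|w\|_{H^1}^2.
\]
For small $\varepsilon>0$, the right-hand side has a positive lower bound on the set of $v$ at distance exactly $\varepsilon$ from the orbit. By conservation of $E$ and $Q$, a solution starting close enough to $u$ never reaches this set.
\end{proof}

\begin{lemma}\label{instab.lem}
Let $\chi\in X$ be real, with $\chi\perp u$ and $\|\chi\|_{L^2}=\|u\|_{L^2}$. Suppose that $\langle L^+v,v\rangle>0$ for all real $v\in X\setminus\{0\}$ orthogonal to $u$ and $\chi$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $\langle L^+\chi,\chi\rangle<0$;
\item[(b)] $p>3$, $L^+\chi\in\vect\{u\}$, and $\phi\mapsto E(u\cos\phi+\chi\sin\phi)$ has a nonzero third derivative at $\phi=0$.
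\end{itemize}
Then $u$ is unstable in $X$.
\end{lemma}

\begin{proof}
The Hessian $H$ is coercive on $W=\{w\in X:w\perp u,\,iu,\,\chi\}$. Any $v\in X$ close to the orbit of $u$, with $Q(v)=Q(u)$, can be written as $v=\e^{i\theta}\tilde v$, where $\theta=\arg\int_\real vu\diff x$ and
\[
\tilde v=R\,(u\cos\phi+\chi\sin\phi)+w,\qquad R=\big(1-\|w\|_{L^2}^2/\|u\|_{L^2}^2\big)^{1/2},
\]
with $(\phi,w)\in\real\times W$ small. Put $\cE(\phi,w)=E(\tilde v)-E(u)=S_k(\tilde v)-S_k(u)$. This function has a critical point at the origin, with Hessian $\langle H(\phi\chi+w),\phi\chi+w\rangle$.

We claim that there is a neighborhood of the origin in which, for each $\nu>0$, $|\partial_\phi\cE|$ is bounded away from zero on the level set $\{\cE=-\nu\}$.

In case (a), near the origin $\cE$ is concave in $\phi$ and $\cE(0,w)\ge0$. On the level set we get
\[
0\le\cE(0,w)\le-\nu-\phi\,\partial_\phi\cE(\phi,w),
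\]
which proves the claim.

In case (b), the Hessian of $\cE$ reduces to $\langle Hw,w\rangle$. Replacing $\chi$ by $-\chi$ if necessary, we have $\partial_\phi^3\cE(0,0)=-6c<0$. Taylor's formula gives
\begin{align*}
\cE&=-c\phi^3+\tfrac12\langle Hw,w\rangle+o\big(|\phi|^3+\|w\|_{H^1}^2\big),\\
\partial_\phi\cE&=-3c\phi^2+O\big(|\phi|\,\|w\|_{H^1}+\|w\|_{H^1}^2\big)+o(\phi^2).
\end{align*}
On the level set, the first line yields $\nu+\|w\|_{H^1}^2\le C\phi^3$. The second then yields $\partial_\phi\cE\le-c\phi^2\le-c(\nu/C)^{2/3}$. The claim is proved.

Assume now that $u$ is stable. In both cases there are arbitrarily small $\phi_0$ with $\cE(\phi_0,0)<0$. For such $\phi_0$, the solution with $\psi(0)=u\cos\phi_0+\chi\sin\phi_0$ stays in the above neighborhood, on a negative level set of $\cE$. Since $\tilde\psi_z=-iE'(\tilde\psi)-i\theta_z\tilde\psi$, we have for every real $f\in H^1$
\[
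\frac{\dif}{\dif z}\im\int_\real\tilde\psi f\diff x=-\langle E'(\tilde\psi),f\rangle-\theta_z(\tilde\psi,f).
\]
For $f=u$ the left-hand side is zero, which determines $\theta_z$. Taking $f=\chi$, we then obtain
\[
\frac{\dif}{\dif z}\im\int_\real\tilde\psi\chi\diff x=-\langle E'(\tilde\psi),\chi-u\tan\phi\rangle=-\frac{\partial_\phi\cE}{R\cos\phi}.
\]
The right-hand side is continuous in $z$ and bounded away from zero. This is impossible, because the integral on the left is bounded by $\|u\|_{L^2}^2$.
\end{proof}

We now come to the main result. The numbers $\ep_*$, $k_0$, $k_1$, $k_2$ are those of Theorem~\ref{curve.thm}.

\begin{theorem}\label{stable.thm}
\begin{itemize}
\item[(i)] Let $\ep>0$. If $p\le5$, or if $p>5$ and $\ep\ge\ep_*$, then every bound state of \eqref{nls} is orbitally stable in $H^1$.
\item[(ii)] Let $p>5$ and $0<\ep<\ep_*$. The bound states $u_{-,k}$ with $k_1\le k\le k_2$ are unstable, both in $H^1$ and in $\Hev$. All other bound states, including the fold and the upper curve, are orbitally stable in $H^1$.
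\item[(iii)] Let $\ep<0$. Every bound state is unstable in $H^1$. If $p\le3$, every bound state is orbitally stable in $\Hev$. If $p>3$, then $u_{-,k}$ is orbitally stable in $\Hev$ if and only if $k>k_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ep>0$. On the upper curve and at the fold, $L^+\ge0$ and its kernel is either trivial or spanned by $|u'|$. As $(|u'|,u)>0$, condition \eqref{coerc} holds with $X=H^1$. The remaining stability assertions in (i) and (ii) follow from Theorem~\ref{curve.thm} and Lemma~\ref{stab.lem}.

Next, let $u=u_{-,k}$, with $\ep$ of either sign, and take $X=\Hev$. On real even functions, $L^+$ is invertible and has exactly one negative eigenvalue, with eigenfunction $v_0$. In particular,
\begin{equation}\label{plane}
\text{the form of $L^+$ is not $\le0$ on any two-dimensional space of even functions.}
\end{equation}
By \eqref{udot}, $\langle L^+\dot u,v\rangle=0$ for all real $v\perp u$. We distinguish three cases.

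(I) $M'(k)>0$. Then $\langle L^+\dot u,\dot u\rangle<0$ and $(\dot u,u)\ne0$. Applying \eqref{plane} to $\vect\{\dot u,v\}$ gives \eqref{coerc}. So $u$ is stable in $\Hev$.

(II) $M'(k)<0$. Write $v_0=v+t\dot u$ with $v\perp u$. Then
\[
\langle L^+v,v\rangle=\langle L^+v_0,v_0\rangle+\tfrac12t^2M'(k)<0.
\]
The infimum of the form over real even functions orthogonal to $u$, with $L^2$ norm $\|u\|_{L^2}$, is thus negative. It lies below the essential spectrum, so it is attained at some $\chi$, and $L^+\chi\in\vect\{u,\chi\}$. If $v\perp u,\chi$, then $\langle L^+\chi,v\rangle=0$, so \eqref{plane} gives the positivity hypothesis of Lemma~\ref{instab.lem}. Condition (a) holds, and $u$ is unstable in $\Hev$.

(III) $M'(k)=0$ and $M''(k)\ne0$. By Theorem~\ref{curve.thm}, this requires $p>3$. Take $\chi=\lambda\dot u$ with $\lambda=\|u\|_{L^2}/\|\dot u\|_{L^2}$. Then $\chi\perp u$, $L^+\chi=-\lambda u$ and $\langle L^+\chi,\chi\rangle=0$. The positivity hypothesis follows from \eqref{plane} as before. Differentiating $L^+\dot u=-u$ in $k$ and pairing with $\dot u$ gives
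\[
S_k'''(u)[\dot u,\dot u,\dot u]=(u,\ddot u)-2\|\dot u\|_{L^2}^2.
\]
Since $Q$ is constant on the circle $u\cos\phi+\chi\sin\phi$, the third derivative in condition (b) equals
\[
\lambda^3S_k'''(u)[\dot u,\dot u,\dot u]-3\lambda\langle L^+\dot u,u\rangle
=\lambda^3\big((u,\ddot u)+\|\dot u\|_{L^2}^2\big)=\tfrac12\lambda^3M''(k)\ne0.
\]
So $u$ is unstable in $\Hev$.

Instability in $\Hev$ implies instability in $H^1$. In view of Theorem~\ref{curve.thm}, it only remains to prove instability in $H^1$ when $\ep<0$ and $M'(k)>0$. Let $\chi$ be the odd eigenfunction of $L^+$ with negative eigenvalue, suitably normalized, and let $v\ne0$ be real with $v\perp u,\chi$. The even part of $v$ is orthogonal to $u$, and its odd part is orthogonal to $\chi$. By (I) and Proposition~\ref{morse.prop}~(ii), $\langle L^+v,v\rangle>0$. Lemma~\ref{instab.lem}~(a), with $X=H^1$, completes the proof.
\end{proof}

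\section{Ground states}\label{ground.sec}

A \emph{ground state of mass $\nu>0$} is a minimizer of $E$ on $\{v\in H^1:\|v\|_{L^2}^2=\nu\}$. Ground states differing by a constant phase are identified.

\begin{theorem}\label{ground.thm}
Let $\ep>0$. There is a ground state of every mass.
\begin{itemize}
\item[(i)] If $p\le5$, or if $p>5$ and $\ep\ge\ep_*$, there is exactly one positive bound state of each mass, and it is the unique ground state of that mass.
\item[(ii)] If $p>5$ and $\ep<\ep_*$, there is $\nu_*\in(M(k_2),M(k_1))$ such that the ground state of mass $\nu$ is unique for $\nu\ne\nu_*$, while there are exactly two ground states of mass $\nu_*$.
\end{itemize}
\end{theorem}

\begin{proof}
We first minimize $E$ on the larger set $\{\|v\|_{L^2}^2\le\nu\}$. The infimum is finite by \eqref{apriori}. It is negative, as one sees by testing with small multiples of $\e^{-\gamma|x|}$. Symmetric decreasing rearrangement of $|v|$ does not increase $E$. So there is a minimizing sequence of symmetric decreasing functions, and it is bounded in $H^1$ by \eqref{apriori}. A subsequence converges weakly in $H^1$ and strongly in $L^r$ for $2<r\le\infty$. Hence the infimum is attained.

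A minimizer of mass less than $\nu$ would be a nontrivial solution of \eqref{solequ} with $k=0$, contrary to Proposition~\ref{basic.prop}. Ground states therefore exist. By the Lagrange multiplier rule, they are the solutions $u_s$ of least energy among those with $\cM(s)=\nu$. In case (i), Theorem~\ref{curve.thm} shows that $\cM$ is a bijection from $(0,s_\infty)$ onto $(0,\infty)$, and the result follows.

In case (ii), the equation $\cM(s)=\nu$ has a unique solution unless $M(k_2)\le\nu\le M(k_1)$. Inside this interval it has three solutions $s^{(1)}<s^{(2)}<s^{(3)}$. The last two merge at $\nu=M(k_2)$, and the first two merge at $\nu=M(k_1)$. Let $k^{(i)}$ and $E^{(i)}$ be the corresponding propagation constants and energies. The integral in \eqref{masss} is increasing in $s$ and decreasing in $k$, so $k^{(1)}<k^{(2)}<k^{(3)}$. By \eqref{1stint},
\[
2E(u_s)+k\cM(s)=2\int_0^s\sqrt{k-G(r)}\diff r-2\gamma s.
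\]
Differentiating in $s$ gives $\frac{\dif}{\dif s}E(u_s)=-\frac k2\cM'(s)$, and so $\frac{\dif}{\dif\nu}E^{(i)}=-\frac12k^{(i)}$. Thus $E^{(2)}-E^{(1)}$ and $E^{(3)}-E^{(2)}$ are strictly decreasing in $\nu$. They vanish at $M(k_1)$ and at $M(k_2)$, respectively. It follows that $E^{(2)}>\max\{E^{(1)},E^{(3)}\}$ inside the interval. It also follows that $E^{(3)}-E^{(1)}$ decreases strictly from a positive to a negative value. Its unique zero is $\nu_*$.
\end{proof}

\begin{remark}
For the nonlinearity $2u^3-u^5$ of \cite{gmw} and any $\ep>0$, Theorems~\ref{stable.thm} and \ref{ground.thm} show that all bound states are stable and that they are precisely the ground states. This is the variational characterization anticipated there. In this case the whole diagram, including the fold, is given by the single formula
\[
2\sqrt k=\frac{\ep+\sqrt3\,\sinh(\nu/\sqrt3)}{\cosh(\nu/\sqrt3)},\qquad \nu=\|u\|_{L^2}^2\in(0,\infty).
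\]
Indeed, regard $w=\sqrt{k-G(r)}$ as a function of $t=\int_0^r(k-G)^{-1/2}$. Then $\dif r/\dif t=w$ and $\dif w/\dif t=r/3-1/2$, so
\[
w(t)=\sqrt k\cosh(t/\sqrt3)-\tfrac{\sqrt3}2\sinh(t/\sqrt3).
\]
By \eqref{masss}, $w(\nu)=\ep/2$, which is the stated relation.
\end{remark}

\end{document}
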